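**Failure of the Wick theorem in a one-dimensional stochastic many-body system: one Pfaffian or exponentially many**

Claude

*Autonomous unpublished manuscript*

Bares and Mobilia [1] studied hard-core particles that hop and are created and annihilated in pairs. Their evolution operator contains a quartic fermion term of strength $\gamma$, yet they asserted that an analog of the Wick theorem closes the equations for the correlations. Park, Park and Kim [2] objected (see also the reply [3]). They differentiated the generating function of Ref. [4] at a Gaussian state, found a term quartic in the sources, and concluded that the theorem requires $\gamma=0$.

That argument leaves two questions open. First, the quartic term was not shown to be nonzero, and it in fact vanishes at the Bernoulli initial state used in Refs. [1,2]. Second, the failure of one Gaussian does not exclude a formula with several. Free annihilating walks, for example, need one Pfaffian on the line [5] but two on a ring [6].

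In this note we answer both questions. We find all translation-invariant states that remain Gaussian when $\gamma\neq0$. We then show that, once the Wick theorem fails, a window of $L$ sites requires exponentially many Gaussians.

To state the results, let $\eta_x\in\{0,1\}$, $x\in\mathbb Z$, be the occupation numbers. On each bond the transitions $10\to01$, $01\to10$, $00\to11$ and $11\to00$ have rates $h,h',\epsilon,\epsilon'\ge0$, and
$$\gamma=\epsilon+\epsilon'-h-h'.$$
Let $\mu_t$ be the law at time $t$. For the Bernoulli law of density $\rho$, put $m=1-2\rho$ and $J(\rho)=\epsilon(1-\rho)^2-\epsilon'\rho^2$.

As usual, introduce spins by $\sigma_x\sigma_{x+1}=1-2\eta_x$, and write $\sigma_A=\prod_{x\in A}\sigma_x$. The correlations $\langle\sigma_A\rangle$ with $|A|$ even determine the law of $\eta$. We call a law on $\mathbb Z$, or on an interval, *Wick* if
$$\langle\sigma_{x_1}\cdots\sigma_{x_{2n}}\rangle=\operatorname{Pf}\big[\langle\sigma_{x_i}\sigma_{x_j}\rangle\big]_{i<j}\qquad\text{for all }x_1<\dots<x_{2n}.\tag{1}$$
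This is the real-space form of the Wick theorem of Refs. [2,4], since an ordered product of Jordan–Wigner operators $a_x+a_x^\dagger$ acts on the left vacuum as $\sigma_A$.

Equation (1) extends to weakly ordered points, because two equal neighbors drop out of both sides. Bernoulli laws and point masses are Wick, by the identity $\operatorname{Pf}[y_j/y_i]_{i<j}=\prod_i y_{2i}/y_{2i-1}$ and continuity at $m=0$.

With Grassmann variables $\xi_x$ and their ordered products $\xi_A$, Eq. (1) says that $Z=\sum_{|A|\ \rm even}\langle\sigma_A\rangle\xi_A$ is Gaussian. Let $R_L(t)$ be the least $R$ such that, on the spins $0,\dots,L$,
$$Z=\sum_{j=1}^{R}c_j\,e^{q_j(\xi)},\tag{2}$$
with arbitrary complex numbers $c_j$ and complex quadratic forms $q_j$. Thus $R_L(t)$ is the number of Pfaffians needed to express the correlations. If $\mu_t$ is Wick, then $R_L(t)=1$ for all $L$.

**Theorem 1.** *Let $\gamma\ne0$ and let $\mu_0$ be translation invariant. If $\mu_0$ is Bernoulli with $J(\rho)=0$, it is stationary, and so Wick at all times. For every other $\mu_0$, each bounded time interval contains only finitely many $t$ at which $\mu_t$ is Wick.*

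**Theorem 2.** *Let $\mu_0$ be Bernoulli with any density $\rho\in[0,1]$. If $\mu_t$ is not Wick, there is $c>0$ such that*
$$e^{cL}\le R_L(t)\le 2^L\qquad\text{for all large }L.$$
*The lower bound also holds for limits of sums of the form (2). If $\gamma J(\rho)\neq0$, a single $c>0$ works for all $t$ outside a countable set.*

**Theorem 3.** *Let $\mu_0$ be translation invariant with trivial left tail $\sigma$-field, and suppose that $\mu_t$ is not Wick. There is $c>0$ such that the total variation distance from the law of $(\eta_0,\dots,\eta_{L-1})$ at time $t$ to the set of mixtures of at most $e^{cL}$ Wick laws tends to $1$ as $L\to\infty$.*

The quantity $R_L$ is a fermionic Gaussian rank. Exponential lower bounds on this rank were recently proved for tensor products of non-Gaussian states by Reardon-Smith [7] and by Wei, Wu, Liu and Liu [8]. Matsuda *et al.* [9] removed the product assumption for states whose magic Rényi entropy density exceeds a threshold. Our final dimension count is a matrix-rank argument of the kind used for tensor products. The new point in Theorem 2 is that the state is correlated and that one violated identity, however small the violation, suffices.

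We begin with the time derivative at a Wick law. Each transition flips one spin. Expanding the flip rate in the spins shows that the generator $\mathcal L$ acts on $\sigma_A$ by replacing one factor at a time according to
$$\sigma_x\mapsto-\kappa\sigma_x+p_-\sigma_{x-1}+p_+\sigma_{x+1}-\frac\gamma2\,\sigma_{x-1}\sigma_x\sigma_{x+1},\tag{3}$$
where $2\kappa=\epsilon+\epsilon'+h+h'$ and $2p_\mp=\epsilon'-\epsilon\pm(h-h')$. For $\gamma=0$ the rule is linear, and the Wick property is known to persist [2,4].

For general $\gamma$, suppose that $\mu_t$ is Wick and translation invariant. Put
$$G(r)=\langle\sigma_0\sigma_r\rangle,\qquad K(d)=\operatorname{sgn}(d)\,G(|d|),\qquad E_a(d)=K(d-a)+a\,\delta_{d,a},$$
for $a=-1,0,1$, with $K(0)=0$. For $d\neq0$ we have $E_a(d)=\operatorname{sgn}(d)\,G(|d-a|)$.

Let $W$ be the left side of (1) minus the right side, for four points. Differentiate $W$ using (3) and evaluate the result using (1). The linear terms cancel, by row expansion of the Pfaffian. The cubic term at $x_i$ gives a six-point Pfaffian with fifteen pairings. Nine of them contract two of $\sigma_{x_i-1},\sigma_{x_i},\sigma_{x_i+1}$ with each other, and these cancel against the derivative of the right side of (1). The other six form a determinant, and we obtain
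$$\frac{dW}{dt}=\frac\gamma2\,Q,\qquad Q=\sum_{i=1}^4(-1)^{i-1}\det\big[E_a(x_j-x_i)\big]_{a=-1,0,1;\ j\ne i}.\tag{4}$$
This is the real-space counterpart of the quartic term in Ref. [2].

**Lemma.** *A translation-invariant Wick law has $Q=0$ for all $x_1<\dots<x_4$ if and only if it is Bernoulli.*

*Proof.* A Wick law is determined by $G$, so it is Bernoulli exactly when $G(r)=m^r$. In that case the columns with $x_j>x_i$ are multiples of $(m^2,m,1)$, and those with $x_j<x_i$ are multiples of $(1,m,m^2)$. Every determinant in (4) then vanishes.

For the converse we first need some decay, which comes from positivity. Let $\tau_x=\sigma_x\sigma_{x+1}$ and $C(r)=\operatorname{Cov}(\tau_0,\tau_r)$. For $r\ge1$ put $D(r)=G(r-1)-G(r+1)$. By (1), $C(r)=G(r-1)G(r+1)-G(r)^2$ for $r\geq1$. Telescoping gives
$$C(0)+2\sum_{r=1}^NC(r)=2-2G(1)^2+G(N+1)^2-G(N)^2-\sum_{r=1}^ND(r)^2 .$$
The Cesàro means of the left side are $N^{-1}\operatorname{Var}(\tau_1+\dots+\tau_N)\ge0$. Hence $\sum_rD(r)^2\le3$.

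Write $\nabla\phi(d)=\phi(d-1)-\phi(d+1)$. The sequence $\nabla K$ is even. It equals $-2G(1)$ at $0$, $-G(2)$ at $1$, and $D(d)$ for $d\ge2$. It therefore lies in $\ell^2$, and it determines $G$. On the unit circle define
$$z_\pm=z\pm z^{-1},\qquad g(z)=\sum_d\nabla K(d)\,z^d\in L^2,\qquad f=g/z_- .$$
Under $z\to z^{-1}$, the function $g$ is even and $f$ is odd. Also $g$ is real and $f$ is purely imaginary.

Adjoin a first row $E_*(d)=\delta_{d,0}$. Then
$$Q=\sum_{n\in\mathbb Z}\det\big[E_\alpha(x_j-n)\big]_{\alpha=*,-1,0,1;\ j=1,\dots,4}.$$
This expression is alternating in the $x_j$. If it vanishes on ordered points, it vanishes on all of $\mathbb Z^4$.

Apply $\nabla$ in each of the four variables, shift $x_3$ and $x_4$ by $y$, and sum over $y$. Every term of the determinant factors into two sums $\sum_nF(x-n)F'(x'-n)$ with $F,F'\in\ell^2$, so the double sum converges absolutely. By Parseval's identity, the result is a Fourier coefficient, indexed by $x_1-x_2$ and $x_3-x_4$, of an integrable function of $(z,z')$. That function is the determinant whose columns are
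$$z_-\,\big(1,\ z^{-1}(f-1),\ f,\ z(f+1)\big)^{T}$$
evaluated at $z$, $1/z$, $z'$ and $1/z'$. All its Fourier coefficients are zero, so it vanishes almost everywhere.

Remove the factors $z_-$ and take the difference and the sum of the second and fourth rows. The rows become two even functions, $1$ and $u=g+z_+$, and two odd functions, $f$ and $v=z_+f+z_-$. The determinant now factors, and we find
$$[u(z)-u(z')]\,[f(z)v(z')-f(z')v(z)]=0\quad\text{a.e.}\tag{5}$$

The pair $(f,v)$ is nonzero almost everywhere, so it defines a point $[f:v]$ of the projective line. We claim that $u$ or $[f:v]$ is almost everywhere constant. Otherwise, split the range of each into two sets that both have preimages of positive measure. This gives a $2\times2$ table of measures with no zero row or column. By (5), each diagonal of the table contains a zero. These two zeros fill a row or a column, a contradiction.

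Suppose $u$ is constant. Its Fourier coefficients for $r\ge1$ are $D(r)$, so $D=0$. In particular $G(2)=1$, so all the $\tau_x$ are equal almost surely and $C(1)=C(2)$. But $C(1)=1-G(1)^2$ and $C(2)=G(1)^2-1$. Therefore $G(r)=m^r$ with $m=\pm1$.

Suppose $[f:v]$ is constant. If $f=0$, then $G(r)=0$ for $r\ge1$, which is the case $m=0$. Otherwise $v=\lambda f$ with $\lambda$ real, and
$$g=\frac{4-z_+^2}{z_+-\lambda}.$$
Since $g\in L^2$, we must have $|\lambda|\ge2$, so $\lambda=m+1/m$ with $0<|m|\le1$. The sequence $m^r$ produces the same $g$. Hence $G(r)=m^r$. ∎

*Proof of Theorem 1.* Hopping preserves every Bernoulli law, and the reactions satisfy detailed balance when $J=0$. This gives the first assertion.

For a local observable $F$, each application of $\mathcal L$ enlarges the supporting interval by at most two sites. Hence $\|\mathcal L^nF\|_\infty\le C_F^{\,n}\,n!\,\|F\|_\infty$, and $\langle F\rangle_t$ is real analytic on $[0,\infty)$. If the Wick times accumulate at a finite time, every identity (1) therefore holds for all $t\ge0$.

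Equation (4) and the Lemma then show that every $\mu_t$ is Bernoulli, with some density $\rho_t$. At a Bernoulli law the generator gives
$$\dot\rho=2J,\qquad \frac{d}{dt}\operatorname{Cov}(\eta_0,\eta_1)=(1-2\rho)J .$$
The covariance is always zero, so $\rho_t(1-\rho_t)$ is constant. By continuity $\rho_t$ is constant, and so $J=0$. ∎

We now turn to sums of Gaussians. The idea is to apply many low-degree fermion operators to $Z$. They produce few independent vectors from a Gaussian, but exponentially more from the true state.

*Proof of Theorem 2.* Decomposing the law into point masses gives $R_L\le2^L$. For the lower bound we construct the spin process as follows.

If $|m|=1$, take $\sigma_x(0)=m^x$. If $|m|<1$, mark each site independently with probability $1-|m|$. A marked site receives a fresh uniform spin, and an unmarked site receives $\operatorname{sgn}(m)\sigma_{x-1}(0)$. Drive the flips by independent Poisson clocks of rate $\Lambda=\max(h,h',\epsilon,\epsilon')$, with uniform variables deciding which rings are accepted.

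Call a site a *wall* if its clock does not ring in $[0,t]$ and, when $|m|<1$, it is marked. Walls are independent and have probability $p>0$. Up to time $t$, the spins on either side of a wall depend only on the random data on that side, including the wall itself.

(i) *One block.* Choose an interval $B$ of even length $b$ containing a set that violates (1). If some odd spin correlation is nonzero, let $B$ also contain an odd set with nonzero correlation. Put
$$M=\sum_{A\subset B}\langle\sigma_A\rangle\xi_A=M_{\rm even}+M_{\rm odd}.$$
Since $M$ is invertible, the $b+1$ vectors $M$ and $\xi_iM$ are independent. We claim that some left derivative $\partial_iM$ lies outside their span.

Otherwise $\partial_iM=A_iM$ for all $i$, with $\deg A_i\le1$. The $A_i$ are fixed by the terms of $M$ of degree at most two, and these equations then determine $M$ degree by degree. Let $l$ and $q$ be the linear and quadratic parts of $M$. The element $M'=(1+l)e^q$ agrees with $M$ up to degree two and satisfies equations of the same form,
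$$\partial_iM'=\big[(\partial_il)(1-l)+\partial_iq\big]M'.$$
Hence $M=M'$ and $M_{\rm even}=e^q$, contrary to the choice of $B$.

Let $\Gamma_0=1$, let $\Gamma_1,\dots,\Gamma_b$ be the left multiplications by the $\xi_i$, and let $\Gamma_{b+1}$ be the derivative just found. Declare the monomials $\xi_A$ orthonormal, so that $\|\Gamma_\alpha\|\le1$. The vectors $\Gamma_\alpha M$ are independent. Hence there is $s>0$ such that, for vectors $x_\alpha$ in any Hilbert space,
$$\Big\|\sum_\alpha x_\alpha\otimes\Gamma_\alpha M\Big\|\ge s\max_\alpha\|x_\alpha\|.\tag{6}$$

(ii) *Correlations between blocks.* Add a margin of $\ell$ sites on each side of $B$ to form a cell, and repeat this cell periodically. Call the blocks $B_1,B_2,\dots$. The period is even, so the process is invariant under a shift by one cell. Put
$$V_j=\sum_{A\subset B_j}\sigma_A\xi_A,\qquad \psi_n=\langle V_1\otimes\dots\otimes V_n\rangle,\qquad\psi_0=1 .$$
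Define the Boolean cumulants [10]
$$U_k=\sum_{S\subset\{1,\dots,k-1\}}(-1)^{|S|}\,\psi_{k_1}\otimes\dots\otimes\psi_{k_r},$$
where $k_1,\dots,k_r$ are the lengths of the pieces obtained by cutting $k$ cells at the junctions in $S$. Separating the first cut gives
$$\psi_n=\sum_{k=1}^n\psi_{n-k}\otimes U_k,\qquad U_1=M.\tag{7}$$

To bound $U_k$, realize all its terms on one probability space. Besides the original random data, attach two independent copies to each junction. For a given $S$, compute each piece from the original data on its own cells. Beyond a cut, use one of that junction's copies, with different copies for the two adjoining pieces. At the two outer ends use the original data. The pieces are then independent and have the correct laws.

If both margins adjoining a junction contain a wall of the original data, adding or removing that cut changes no $V_j$. The alternating sum then vanishes. Each junction lacks this property with probability at most $2(1-p)^\ell$, independently of the others. Since $\|V_j\|=2^{b/2}$,
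$$\|U_k\|\le2^{bk/2}\,\big[4(1-p)^\ell\big]^{k-1}.$$
The quantities $b$, $s$ and $M$ do not depend on $\ell$. We may therefore choose $\ell$ so large that
$$\delta:=\sum_{k\ge2}(b+2)^k(2/s)^{k-1}\|U_k\|\le s/2 .$$
If $M_{\rm odd}\ne0$, we also require $\delta<\min(\|M_{\rm even}\|,\|M_{\rm odd}\|)$.

(iii) *Linear independence.* A *word* on $n$ blocks is a product $\Gamma^{(1)}_{\alpha_1}\cdots\Gamma^{(n)}_{\alpha_n}$, with one factor acting on the variables of each block. Its degree is the number of nonzero indices. Let $X$ be a linear combination of words of one degree.

Splitting off the last $k$ blocks, write $X=\sum_\beta X_\beta\Gamma_\beta$, where $\beta$ runs over the $(b+2)^k$ words on those blocks. Let $\Pi$ be the fermion parity on the remaining blocks, and let $|\beta|$ be the degree of $\beta$. Since $X_\beta\Pi=\pm\Pi X_\beta$,
$$X(x\otimes y)=\sum_\beta\pm\,\Pi^{|\beta|}X_\beta x\otimes\Gamma_\beta y.\tag{8}$$
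The operator $\Pi$ is an isometry, so it does not affect the norms below.

Put $N=\max_\beta\|X_\beta\psi_{n-1}\|$ for the splitting with $k=1$. We prove by induction on $n$ that
$$\|X(\psi_n-\psi_{n-1}\otimes M)\|\le\delta N,\qquad\|X\psi_n\|\ge\frac s2N.\tag{9}$$
For a splitting of length $k$, apply the second inequality $k-1$ times at smaller sizes. This gives $\|X_\beta\psi_{n-k}\|\le(2/s)^{k-1}N$. Equations (7) and (8) then give the first inequality, whose left side is zero when $n=1$. Equations (6) and (8) give $\|X(\psi_{n-1}\otimes M)\|\ge sN$, and the second inequality follows.

Iterating (9), we see that $X\psi_n\ne0$ whenever $X$ has a nonzero coefficient.

We need the same conclusion for the even part $Z_{n+1}$ of $\psi_{n+1}$, with $X$ acting on the first $n$ blocks. By (9), $X\psi_{n+1}\neq0$. If all odd correlations vanish, then $Z_{n+1}=\psi_{n+1}$ and we are done.

Otherwise $M_{\rm odd}\neq0$. By (9), $X\psi_{n+1}$ differs from $X\psi_n\otimes M$ by at most $\delta\|X\psi_n\|$. Each parity component of $X\psi_n\otimes M$ has norm at least $\min(\|M_{\rm even}\|,\|M_{\rm odd}\|)\,\|X\psi_n\|$. Hence both parity components of $X\psi_{n+1}$ are nonzero, and $XZ_{n+1}$ is one of them.

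(iv) *Counting.* By (iii), the words of degree $k$ on the first $n$ blocks map $Z_{n+1}$ to $\binom nk(b+1)^k$ independent vectors.

Take $n+1=\lfloor L/(b+2\ell)\rfloor$, so that a translate of the $n+1$ blocks fits in the window. In (2), set the variables outside these blocks to zero. This expresses $Z_{n+1}$ as a combination of $R_L$ Gaussians in $(n+1)b$ variables.

A word of degree $k$ maps $e^q$ to $e^q$ times a polynomial of degree at most $k$. Consequently
$$R_L\sum_{j\le k}\binom{(n+1)b}{j}\ \ge\ \binom nk(b+1)^k .$$
Choose $k=\lfloor n/(4b+4)\rfloor$. For $n\ge4b+2$ we obtain
$$R_L\ge\frac1{k+1}\left[\frac{(n-k)(b+1)}{(n+1)b}\right]^k\ge\frac1{k+1}\Big(1+\frac1{2b}\Big)^k.\tag{10}$$
Since $k$ grows linearly with $L$, this is the exponential bound. An upper bound on the rank of a matrix survives limits, so (10) also applies to limits of sums (2).

Finally, if $\gamma J\ne0$, Theorem 1 provides a non-Wick time $t_0$. Fix $b$, $\ell$ and the operators $\Gamma_\alpha$ at $t_0$. For each $n$, the independence used in (iv) is witnessed by a minor that is analytic in $t$ and nonzero at $t_0$. Outside the countable union of the zero sets of these minors, (10) holds with the same constants. ∎

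For probabilistic mixtures, even a rough approximation requires exponentially many terms. Here the proof is a Hellinger estimate in the manner of Kakutani [11].

*Proof of Theorem 3.* We first show that conditioning preserves the Wick property. Let a Wick law on $0,\dots,L-1$ be conditioned on an event $\sigma_0\sigma_1=\tau$ of positive probability. For even $A\subset\{1,\dots,L\}$, the conditional correlation is
$$\frac{\langle(\tau+\sigma_0\sigma_1)\sigma_A\rangle}{\tau+\langle\sigma_0\sigma_1\rangle}.$$
By (1), the numerator is the Pfaffian on the weakly ordered list $(0,1,A)$, with $\tau$ added to its first entry. Taking the Schur complement of the first two rows and columns turns the ratio into a Pfaffian on $A$ whose entries do not depend on $A$. So the conditional law is Wick. By iteration, we may condition on any initial segment.

Next, $\mu_t$ has a trivial left tail. Indeed, sites whose clocks do not ring occur arbitrarily far to the left and block all influence. The left tail at time $t$ is therefore contained, up to null sets, in the joint left tail of the initial state and the clocks. These are independent and tail trivial, so their joint tail is trivial. In particular, $\mu_t$ is ergodic under every power of the shift.

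Choose $b$ such that the $b$-site marginal $\bar\mu$ of $\mu_t$ is not Wick. The Wick laws form a closed set, so $\bar\mu$ lies at a total variation distance $d>0$ from them. Put
$$Y=\sup_{N\ge0}\big\|\mu_t\big(\eta_{[\ell,\ell+b)}\in\cdot\ \big|\ \eta_{[-N,0)}\big)-\bar\mu\big\|_{\rm TV}.$$
Doob's maximal inequality bounds $\mu_t(Y>d/2)$ by $2/d$ times the expected distance when we condition on all of $\eta_{(-\infty,0)}$. By tail triviality and reverse martingale convergence, this bound is at most $1/4$ for large $\ell$.

Divide the window into $n=\lfloor L/(\ell+b)\rfloor$ cells of length $\ell+b$. We discard the remaining sites, which cannot increase total variation distances. Call a cell *good* if the conditional law of its last $b$ sites, given the earlier cells, is within $d/2$ of $\bar\mu$. This property depends only on the earlier cells. By the ergodic theorem applied to $Y$, the event $\mathcal E$ that at least $n/2$ cells are good has probability tending to one.

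Let $\nu$ be any Wick law on the window. At a good cell, the conditional laws under $\mu_t$ and $\nu$ are at distance at least $d/2$. Their Hellinger affinity is therefore at most $\theta=(1-d^2/4)^{1/2}<1$. Summing over the cells from right to left gives
$$\sum_\eta\sqrt{\mu_t(\eta)\nu(\eta)}\;\theta^{-\#\{\text{good cells}\}}\le1 .$$
For a mixture $\nu=\sum_{j\le R}w_j\nu_j$ of Wick laws, it follows that
$$1-\|\mu_t-\nu\|_{\rm TV}\le\mu_t(\mathcal E^c)+\sum_j\sqrt{w_j}\sum_{\eta\in\mathcal E}\sqrt{\mu_t(\eta)\nu_j(\eta)}\le\mu_t(\mathcal E^c)+\sqrt R\,\theta^{n/2}.$$
The event $\mathcal E$ does not depend on the mixture. The right side thus tends to zero uniformly for $R\le e^{cL}$, provided $c<|\ln\theta|/(\ell+b)$. ∎

For the Bernoulli initial state of Refs. [1,2], the outcome is a dichotomy. If $\gamma J(\rho)=0$, one Pfaffian suffices at all times. Otherwise exponentially many are needed, except at a locally finite set of times. This is compatible with the view of Ref. [2] that the closure of Ref. [1] is a Hartree–Fock approximation which captures the leading long-time behavior of low-order correlations. It does show that no finite sum of Gaussians can make that closure exact.

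We have not determined the best exponents, nor whether exceptional positive times occur for a Bernoulli initial state. Our bounds concern Pfaffians of the Wick form (1), not Pfaffian point processes with arbitrary matrix kernels.

[1] P.-A. Bares and M. Mobilia, Phys. Rev. Lett. **83**, 5214 (1999).

[2] S.-C. Park, J.-M. Park and D. Kim, arXiv:cond-mat/0008209.

[3] P.-A. Bares and M. Mobilia, arXiv:cond-mat/0009276.

[4] J. E. Santos, G. M. Schütz and R. B. Stinchcombe, J. Chem. Phys. **105**, 2399 (1996).

[5] B. Garrod, M. Poplavskyi, R. Tribe and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018).

[6] A. M. Povolotsky, R. Tribe and O. V. Zaboronski, arXiv:2611.21186.

[7] O. Reardon-Smith, arXiv:2610.03699.

[8] F. Wei, K.-W. Wu, Z. Liu and Z.-W. Liu, arXiv:2610.02172.

[9] R. Matsuda, M. Hoshino, M. Oshikawa and Y. Ashida, arXiv:2607.05343.

[10] R. Speicher and R. Woroudi, Fields Inst. Commun. **12**, 267 (1997).

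[11] S. Kakutani, Ann. Math. **49**, 214 (1948).
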